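# A Weyl law for resonances generated by diffractive trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=h^2\Delta_g+V$ act on $\mathbb R^n$, $n\ge2$, where a derivative of the compactly supported potential $V$ jumps across a compact hypersurface. We count the resonances in the regions $[a,b]-i[0,\nu h\log(1/h)]$. The leading term is $(2\pi h)^{-n}\Phi'(\nu)$, where $\Phi$ is the value of a variational problem for broken classical trajectories. No convexity or non-trapping hypothesis is made. The integrated upper bound holds for every $V$. Under a generic dynamical condition, the asymptotic formula holds with probability $1-\mathcal O(h^\infty)$ after a smooth random term of order $h^2$ is added. For generic $V$ it holds without that term along a sequence $h\to0$. We also prove an almost sure Weyl law for a fixed operator at high energy.

## 1. Introduction

### 1.1. Main results

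Fix $n\ge 2$, a smooth metric $g$ on $X=\mathbb R^n$, a compact smooth hypersurface $Y$, and an integer $\alpha\ge1$. We study
$$P=h^2\Delta_g+V,\qquad \Delta_g\ge0,$$
where $V$ is real and has the following two properties.

- $V$ belongs to $C^{\alpha-1}(X)$ and is smooth up to $Y$ from either side.
- The jump across $Y$ of its $\alpha$th normal derivative vanishes nowhere.

In the notation of Gannot–Wunsch [GW1], $V\in I^{[-1-\alpha]}(Y)$. We suppose that $Y$ and the supports of $V$ and $g_{ij}-\delta_{ij}$ lie in a closed ball $B'$ about the origin. After a dilation, $B'$ is contained in the open unit ball $B$.

Put $L=\log(1/h)$, and call $\nu(z)=-\operatorname{Im}z/(hL)$ the *depth* of $z$. For a compact interval $I\subset(0,\infty)$, let $N_I(\nu)$ be the number of resonances with real part in $I$ and depth at most $\nu$, counted with multiplicity. Set
$$\widetilde N_I(\nu)=\int_0^\nu N_I(\nu')\,d\nu'=\sum_{\operatorname{Re}z\in I}(\nu-\nu(z))_+ .$$

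Let $p=|\xi|_g^2+V$, with Hamilton field $\mathsf H_p$. We use the flow $\varphi_t$ only along trajectories that meet $Y$ transversally or not at all. Let $\iota:T_Y^*X\to T_Y^*X$ reverse the normal momentum.

A compactly supported measurable function $f:T^*X\to[0,1]$ is *balanced* if the distribution $\mathsf H_pf=\operatorname{div}(f\mathsf H_p)$ is a finite measure that is carried by $T_Y^*X$ and is odd under $\iota$. Thus $f$ is a stationary density of particles, each of which may be transmitted or reflected at $Y$. The number of reflections per unit time is $\mathcal R(f)=\frac12\|\mathsf H_pf\|$, where $\|\cdot\|$ is total variation. Define
$$\Phi_I(\nu)=\max\Big\{\nu\int f\,dx\,d\xi-\alpha\,\mathcal R(f):\ f\text{ balanced},\ f=0\text{ off }p^{-1}(I)\Big\}.\tag{1.1}$$
The two terms have a simple meaning: at depth $\nu$ a wave gains $h^{-\nu}$ per unit time and loses $h^\alpha$ at each reflection.

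The function $\Phi_I$ is convex. Where it is differentiable, $\Phi_I'(\nu)=\int f$ for every maximizer $f$. If $D$ is a bounded component of $X\setminus Y$, the indicator function of $T^*D\cap p^{-1}(I)$ is balanced. When this set has positive volume, $\Phi_I$ therefore has positive slope for large $\nu$.

**Theorem 1.** *For every $V$ as above, every $I$ and every $\nu>0$,*
$$\limsup_{h\to0}\,(2\pi h)^n\widetilde N_I(\nu)\le\Phi_I(\nu).$$

The lower bound uses a non-degeneracy condition. A *chain* is a sequence $\rho_0,\dots,\rho_m\in T_Y^*X$ with $\rho_j=\iota\varphi_{t_j}(\rho_{j-1})$, where the times $t_j\neq0$ may have either sign. It is *closed* if $m\geq1$ and $\rho_m=\rho_0$. For an open interval $\mathcal I\subset(0,\infty)$ the condition is:

**(N)** *The points of $T_Y^*X\cap p^{-1}(\mathcal I)$ that begin a closed chain with $\sum t_j=0$ form a null set.*

This condition is generic; see Proposition 1.1.

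We also use a smooth random function. Let $e_{\mathbf k}$, $\mathbf k\in\mathbb Z^n$, be the real trigonometric basis of $\mathbb T=(\mathbb R/20\mathbb Z)^n$, with $\sup|e_{\mathbf k}|=1$. Let $\chi_1\in C_c^\infty(B;[0,1])$ equal $1$ near $B'$. Let $\kappa:[0,\infty)\to[n+1,\infty)$ be nondecreasing and unbounded, with $\kappa(r^2)\le\kappa(r)+1$. For any $\varepsilon_0\in(0,1]$ put
$$W=\varepsilon_0\chi_1\sum_{\mathbf k}\omega_{\mathbf k}\langle\mathbf k\rangle^{-\kappa(|\mathbf k|)}e_{\mathbf k},\tag{1.2}$$
where the $\omega_{\mathbf k}$ are independent and uniform in $[-1,1]$. Then $W\in C_c^\infty(B)$, and $W$ does not depend on $h$.

**Theorem 2.** *Assume (N). There is a function $\kappa_0\ge n+1$ tending to infinity such that, if $\kappa\le\kappa_0$, the resonances of $P+h^2W$ satisfy*
$$\mathbb P\Big(\big|(2\pi h)^nN_I(\nu)-\Phi_I'(\nu)\big|>\varepsilon\Big)=\mathcal O(h^\infty)$$
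*for every $I\subset\mathcal I$, every $\varepsilon>0$, and every $\nu>0$ at which $\Phi_I$ is differentiable.*

For generic potentials, neither (N) nor $W$ appears in the statement. Let $\mathcal V$ be the set of potentials $V+V'$, with $V'$ smooth, real and supported in $\overline B$, in the $C^\infty$ topology of $V'$.

**Theorem 3.** *For each potential in a residual subset of $\mathcal V$ there is a sequence $h_j\to0$ along which*
$$(2\pi h)^nN_I(\nu)\to\Phi_I'(\nu)$$
*for every $I$ and every $\nu>0$ at which $\Phi_I$ is differentiable. In particular, equality holds in Theorem 1 for these potentials.*

The density is explicit in the *convex case*. By this we mean that $Y=\partial D$, that the energies considered are non-trapping, and that each trajectory meets $\overline D$ in at most one interval of time, touching $Y$ only at the endpoints.

A balanced $f$ then vanishes outside $T^*D$, and is a function of chords that is invariant under the billiard map. Let $T$ be the duration of a chord, $\overline T$ its Birkhoff average, and $\mu$ the invariant flux measure. The functional in (1.1) equals $\int f(\nu T-\alpha)\,d\mu=\int f(\nu\overline T-\alpha)\,d\mu$. Hence
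$$\Phi_I'(\nu)=\operatorname{Vol}\{\rho\in T^*D\cap p^{-1}(I):\ \overline T(\rho)>\alpha/\nu\}.\tag{1.3}$$
So a billiard trajectory contributes its phase space volume at depth $\alpha/\overline T$. This is the higher-dimensional form of the string of resonances found in [GW1, Theorem 2].

The proof also applies to a fixed operator. Let the derivative of $V$ that jumps have order $k\ge0$, so that $V$ itself may be discontinuous. Put $p=|\xi|_g^2$ and $\alpha=k+2$. Let $\Psi(\nu)$ be the value of (1.1) for functions on the unit cosphere bundle, with Liouville measure and the unit speed geodesic field.

**Theorem 4.** *Assume (N) for the geodesic flow, and let $\kappa$ grow sufficiently slowly. Almost surely, the poles $\lambda$ of the continuation of $(\Delta_g+V+W-\lambda^2)^{-1}$ across $(0,\infty)$ satisfy*
$$\#\{\lambda:\ 1\le\operatorname{Re}\lambda\le r,\ \operatorname{Im}\lambda\ge-\nu\log\operatorname{Re}\lambda\}=\frac{\Psi'(\nu)}{n(2\pi)^n}\,r^n+o(r^n)$$
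*for every $\nu>0$ at which $\Psi$ is differentiable.*

**Proposition 1.1.** *Condition (N) holds*

1. *in the convex case;*
2. *at all positive energies, after adding to $V$ a suitable arbitrarily small element of $C_c^\infty(B)$;*
3. *in Theorem 4 with $g$ Euclidean, after a suitable arbitrarily small smooth deformation of $Y$.*

We do not know whether Theorem 2 holds with $W=0$, and we obtain no rate of convergence.

### 1.2. Context and previous work

Logarithmic strings of resonances for non-smooth potentials on the line go back to Regge and to Zworski [Zw1]. Radial potentials are treated in [Zw2]. Using their propagation theorem [GW2], Gannot and Wunsch [GW1] proved that at non-trapping energies there are no resonances of depth less than $\alpha$ divided by the longest travel time between points of $Y$. They constructed resonances in one dimension and left their existence in higher dimensions open.

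For several delta potentials on the line, Datchev–Marzuola–Wunsch [DMW] describe the strings by a Newton polygon, and (1.1) can be viewed as a continuum version of that polygon. Cunningham [Cu2] bounds the number of resonances in logarithmic regions in odd dimensions. Averages along trajectories control the location of resonances in Galkowski's quantum Sabine law [Ga], and of eigenvalues in Sjöstrand's work on damped waves [Sj1]. Generic lower bounds in large discs are proved in [CH] and [Cu1].

The closest earlier result is due to Sjöstrand [Sj3]. He considers small $h$-dependent random perturbations of potentials that vanish to finite order at the boundary of a strictly convex support. He shows that the number of resonances in $[a,b]-i[0,ch^{2/3})$ is asymptotic to the number of Dirichlet eigenvalues in $[a,b]$. That leading term is the limit of (1.3) as $\nu\to\infty$. The theorems above determine the distribution at the finer scale $h\log(1/h)$, and allow arbitrary geometry.

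Several of our tools are borrowed. Logarithmic weights come from Martinez [Ma] and Sjöstrand–Zworski [SZ]. Section 4.1 adapts Sjöstrand's method [Sj2, Sj3] for lifting small singular values by a potential.

The new step is the lower bound for a determinant in Sections 3.4 and 3.5. By convexity we replace $\log(1/h)$ by a fixed large number. The determinant then has a classical limit of Fuglede–Kadison type (cf. [Br]) in a crossed product by $\mathbb Z*\mathbb Z_2$. There every balanced function gives a lower bound, much as a vertex of the Newton polytope gives a lower bound for a Ronkin function [PR].

## 2. Resonances

In Sections 2 and 3 we let $P$ include a term $h^2W_0$. Here $W_0$ is real and supported in $\operatorname{supp}\chi_1$, it may depend on $h$, and
$$\|W_0\|_{C^m}\le C_mh^{-m/4}\quad\text{for all }m.\tag{2.1}$$
Such a term changes no principal symbols or wavefront relations, provided amplitudes are taken in the class $S_{1/4}$ of [Zw3]. All estimates are uniform in $W_0$. We also allow $V$ to be replaced by $h^2V$, with $p$ and $\alpha$ as in Theorem 4.

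The interval $I$ and the depth $\nu>0$ are fixed, and we write $z_E=E-i\nu hL$.

### 2.1. Complex scaling and absorption

Resonances are the eigenvalues of the complex-scaled operator $P_\theta$ [DZ, §4.5]. We use the contour of [GW1, §2.1], deformed only in $|x|>5$. Then $\operatorname{Im}p_\theta\le0$, and the flows of $\operatorname{Re}p_\theta$ and $p$ agree as long as $\operatorname{Im}p_\theta=0$.

We compare $P_\theta$ with a matrix. Let $P^\flat$ be $P$ transplanted to $\mathbb T$. Choose $\gamma\in C^\infty(\mathbb T;[0,1])$ with $\{\gamma>0\}=\{|x|>5\}$. Set
$$\Pi=1_I(P^\flat),\qquad \mathcal H=\operatorname{Ran}\Pi,\qquad H=\Pi(P^\flat-i\gamma)\Pi .$$
With $\Omega=p^{-1}(I)\subset T^*\mathbb T$, Weyl's law gives $d=\dim\mathcal H=(2\pi h)^{-n}(|\Omega|+o(1))$.

By the Helffer–Sjöstrand formula, if $F$ is a symbol then $F(P^\flat)$ is $\mathcal O(h^\infty)$ between disjoint closed subsets of $\mathbb T$, and is pseudodifferential away from $Y$. Let $\chi$ be smooth and constant near $B'$, let $F_1\in C_c^\infty$, and let $F_2$ be bounded and vanish near $\operatorname{supp}F_1$. It follows that
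$$[\chi,F_1(P^\flat)]=\mathcal O(h),\qquad F_2(P^\flat)\chi F_1(P^\flat)=\mathcal O(h^\infty).\tag{2.2}$$

Fix a compact interval $J\subset\operatorname{int}I$ and $\psi\in C_c^\infty(\operatorname{int}I;[0,1])$ equal to $1$ near $J$. Let $\chi\in C_c^\infty(B;[0,1])$ equal $1$ near $B'$, with $\chi_1=1$ on its support. Put
$$\mathsf B=\chi\psi(P^\flat):\mathcal H\to L^2(B),\qquad Q=\mathsf B\mathsf B^*.$$

**Lemma 2.1.** *Fix $\nu_1>0$. For small $h$, $\operatorname{Re}z\in J$ and $|\nu(z)|\le\nu_1$, the inverses*
$$R=(P_\theta-iQ-z)^{-1},\qquad R^\flat=(H-i\Pi Q\Pi-z)^{-1}\Pi$$
*exist and have norm at most $h^{-C}$. Moreover $\mathsf B^*R\mathsf B=\mathsf B^*R^\flat\mathsf B+\mathcal O(h^\infty)$.*

*Proof.* Let $A$ be either $P_\theta-iQ-z$ or $A^\flat=P^\flat-i\gamma-iQ-z$. Suppose $u$ is $h$-tempered and $Au=\mathcal O(h^\infty)$.

In the interior of $\{\chi=1\}$, the bounded pseudolocal operator $(P^\flat-i\psi(P^\flat)^2-z)^{-1}$ is a parametrix for $A$. So $u=\mathcal O(h^\infty)$ there.

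Outside $B'$, the operator $A$ is pseudodifferential and its symbol has nonpositive imaginary part. The backward trajectory from any characteristic point reaches the set where this imaginary part is negative. Ellipticity and forward propagation [DZ, Theorems E.33 and E.47], together with ellipticity at infinity, give $u=\mathcal O(h^\infty)$. The term $\operatorname{Im}z=\mathcal O(hL)$ is harmless: as in [GW1], one applies these theorems to the tempered function $e^{-izt/h}u$. Since $A$ has index zero, an argument by contradiction gives $\|A^{-1}\|\le h^{-C}$.

Next let $u=(A^\flat)^{-1}\mathsf Bv$ with $\|v\|=1$. The same argument shows that $x\cdot\xi>0$ on the wavefront set of $u$ over $2\le|x|\le3$. Let $\chi_2$ equal $1$ for $|x|\le2$ and $0$ for $|x|\ge3$. Then
$$\chi_2u=R\mathsf Bv+R[P,\chi_2]u .$$
Backward rays from $B$ have $x\cdot\xi<0$ in that annulus, so the last term is $\mathcal O(h^\infty)$ on $\operatorname{supp}\chi$. Thus $\mathsf B^*R\mathsf B=\mathsf B^*(A^\flat)^{-1}\mathsf B+\mathcal O(h^\infty)$.

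It remains to insert $\Pi$. Let $u\in\mathcal H$ and $f=\Pi A^\flat u$. Let $F,\widetilde F$ be cutoff functions of $P^\flat$ supported near one endpoint of $I$ and away from $\operatorname{supp}\psi$, with $\widetilde F=1$ near $\operatorname{supp}F$. By (2.2),
$$c\|Fu\|^2\le|\operatorname{Re}\langle A^\flat Fu,Fu\rangle|\le\big(\|Ff\|+Ch\|\widetilde Fu\|+\mathcal O(h^\infty)\|u\|\big)\|Fu\| .$$
Iterating with nested cutoffs gives $\|Fu\|\le C\|\widetilde Ff\|+\mathcal O(h^\infty)\|u\|$. By (2.2) again, only the part of $u$ with energy near $\partial I$ contributes to $(1-\Pi)A^\flat u$. Summing over the two endpoints, we obtain
$$\|A^\flat u-f\|\le C\textstyle\sum\|\widetilde Ff\|+\mathcal O(h^\infty)\|u\|.$$
This proves the bound for $R^\flat$. If $f=\Pi\mathsf Bv$, then $\widetilde Ff=\mathcal O(h^\infty)$, so $R^\flat\mathsf B=(A^\flat)^{-1}\mathsf B+\mathcal O(h^\infty)$. ∎

For a function $Z$ supported in $B$ with $\|Z\|_\infty\le h^{C}$, $C$ large, define the $d\times d$ matrices
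$$M_Z(z)=1+i\mathsf B^*(P_\theta+Z-iQ-z)^{-1}\mathsf B,\qquad M^\flat(z)=1+i\mathsf B^*R^\flat\mathsf B.$$
They are holomorphic and polynomially bounded, and
$$M_Z=M^\flat+\mathcal O(h^{-C}\|Z\|_\infty)+\mathcal O(h^\infty).\tag{2.3}$$
The zeros of $\det M_Z$ are the resonances of $P+Z$, and those of $\det M^\flat$ are the eigenvalues of $H$, with multiplicities. We also have
$$(M^\flat)^{-1}=1-i\mathsf B^*(H-z)^{-1}\Pi\mathsf B,\qquad (H-z)^{-1}=R^\flat-iR^\flat\mathsf B(M^\flat)^{-1}\mathsf B^*R^\flat.\tag{2.4}$$

### 2.2. Truncated determinants

An error of size $\mathcal O(h^\infty)$ can change a determinant drastically, so we truncate the small singular values. For a $d\times d$ matrix $A$ with singular values $s_j(A)$, and for $K\ge2$, let
$$\mathcal D_K(A)=\sum_j\log\max(s_j,h^K),\qquad \mathcal E_K(A)=\sum_j\log_+(h^K/s_j).$$
Thus $\mathcal D_K=\log|\det|+\mathcal E_K$. The min-max principle gives the following.

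- **(a)** $|\mathcal D_K(A)-\mathcal D_K(A')|\le d\,h^{-K}\|A-A'\|$.
- **(b)** If $\|A\|,\|A'\|\le h^{-C}$, then $|\mathcal D_K(A)-\mathcal D_K(A')|\le(K+C)L\operatorname{rank}(A-A')$.
- **(c)** If $s_j(A^{-1})\le h^{-C}(1+s_j(A'^{-1}))$ for all $j$, then $\mathcal E_{K+C+1}(A)\le\mathcal E_K(A')$.

For $\phi\in C_c^\infty(\operatorname{int}J;[0,1])$ define the corrected counting functions
$$\mathcal C_K[\phi]=\sum_{z\in\operatorname{Res}(P+Z)}\phi(\operatorname{Re}z)(\nu-\nu(z))_++\frac1{2\pi hL}\int\phi(E)\,\mathcal E_K(M_Z(z_E))\,dE,$$
$$\mathcal C^\flat_K[\phi]=\sum_{z\in\operatorname{Spec}H}\phi(\operatorname{Re}z)(\nu-\nu(z))_++\frac1{2\pi hL}\int\phi(E)\,\mathcal E_K(H-z_E)\,dE.$$
The second makes sense for any bounded $\phi\ge0$. All terms are nonnegative.

**Lemma 2.2.** *There is $C$ independent of $K$ such that, for $K$ large and fixed and $\|Z\|_\infty\le h^{K+C}$,*
$$\mathcal C^\flat_{K+C}[\phi]-o(h^{-n})\le\mathcal C_K[\phi]\le\mathcal C^\flat_{K-C}[\phi]+o(h^{-n}).$$

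*Proof.* Let $u=\log|\det M_Z|-\log|\det M^\flat|$, in the coordinates $z=E-i\nu'hL$. For $-2\le\nu'\le-1$, (2.4) gives $\|(M^\flat)^{-1}\|\le2/h$, so $u=\mathcal O(1)$ there.

Each of the two logarithms is subharmonic and at most $CdL$, and is at least $-CdL$ when $\nu'=-1$. The sub-mean inequality on discs of radius $(\nu+3)hL$ gives $\|u\|_{L^1(dE\,d\nu')}\le CdL$ on $\operatorname{supp}\phi\times[-2,\nu]$.

Test $\Delta u$ against $\phi(E)(\nu-\nu')_+$, cut off smoothly in $-2\le\nu'\le-1$. The Laplacian in $z$ is $\partial_E^2+(hL)^{-2}\partial_{\nu'}^2$. Hence the sum in $\mathcal C_K$ minus the sum in $\mathcal C_K^\flat$ equals
$$\frac1{2\pi hL}\int\phi(E)u(z_E)\,dE+\mathcal O(h^{-1})+\mathcal O(hL^2d).$$
By (2.3) and (a), $u=\mathcal E_K(M^\flat)-\mathcal E_K(M_Z)+\mathcal O(1)$. Finally, (2.4) and (c) place $\mathcal E_K(M^\flat)$ between $\mathcal E_{K+C}(H-z)$ and $\mathcal E_{K-C}(H-z)$. ∎

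**Lemma 2.3.** *If $\phi=1$ at the points of $I$ at distance at least $\epsilon$ from $\partial I$, then $\limsup_{h\to0}h^n\sup_K\mathcal C^\flat_K[1-\phi]$ tends to $0$ with $\epsilon$.*

*Proof.* Let $z_j$ be the eigenvalues of $H$. Their real parts lie in $I$ and are majorized by the eigenvalues of $\operatorname{Re}H=P^\flat\Pi$. Apply this to the convex function $(\min I+2\sqrt\epsilon-E)_+$ and to its analogue at $\max I$. By Weyl's law, the number $d_\epsilon$ of $z_j$ with real part within $\sqrt\epsilon$ of $\partial I$ satisfies $\limsup h^nd_\epsilon\to0$ as $\epsilon\to0$. This bounds the sum.

Since $\operatorname{Im}H\le0$, we have $s_j(H-z_E)\le s_j(H-\bar z_E)$, and the right side is at least $\nu hL\ge h^K$. Therefore
$$\mathcal E_K(H-z_E)\le\sum_j\log\frac{|\bar z_E-z_j|}{|z_E-z_j|}.$$
Each term is nonnegative, has integral at most $2\pi\nu hL$, and is at most $2\nu hL/|E-\operatorname{Re}z_j|$. Also $\mathcal E_K(H-z_E)=0$ when $\operatorname{dist}(E,I)\ge h$. So the integral term in $\mathcal C_K^\flat[1-\phi]$ is at most $\nu d_\epsilon+C\sqrt\epsilon\,d$. ∎

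### 2.3. The time-dependent Schrödinger equation

For $0<t\le1$ let $U=e^{-itH/h}$, a contraction on $\mathcal H$. Put
$$\mathcal U_{K,t}=\frac1{tL}\operatorname*{mean}_{|w|=h^{-\nu t}}\mathcal D_K(1-wU).$$

**Lemma 2.4.** *There is $C$ independent of $K$ and $t$ such that $\mathcal C^\flat_{K+C}[1]\le\mathcal U_{K,t}\le\mathcal C^\flat_{K-C}[1]$ for large $K$ and small $h$.*

*Proof.* By Jensen's formula, the mean of $\log|\det(1-wU)|$ is $tL\sum_j(\nu-\nu(z_j))_+$.

To compare the terms $\mathcal E_K$, write $w=e^{itz_E/h}$ and consider $\mathcal F=hD_s+H-z_E$ on $L^2(\mathbb R/t\mathbb Z;\mathcal H)$. By Fourier series, $\mathcal F=\bigoplus_{k\in\mathbb Z}(H-z_{E+2\pi hk/t})$. So the mean of $\mathcal E_K(\mathcal F)$ over $w$ is $\frac t{2\pi h}\int\mathcal E_K(H-z_E)\,dE$.

On the other hand, Duhamel's formula gives
$$\mathcal F^{-1}=\mathcal J+\mathcal J_1(1-wU)^{-1}\mathcal J_2,$$
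where
$$\mathcal Jf(s)=\frac ih\int_0^se^{i(s-s')(z_E-H)/h}f(s')\,ds',\qquad \mathcal J_1v=e^{is(z_E-H)/h}v,\qquad \mathcal J_2f=\mathcal Jf(t).$$
These three operators have norm at most $h^{-1-\nu}$. Since $H-z_E$ is bounded for $0\le E\le2\pi h/t$, restriction to a time interval of length $h$ shows that $\mathcal J_1$ and $\mathcal J_2^*$ are bounded below by $ch^{1/2}$. Now apply (c) in both directions. ∎

## 3. The determinant of the propagator

### 3.1. The dual variational problem

For $\beta,K>0$, let $\mathcal G(\beta,K)$ be the set of Lipschitz functions $G:T^*\mathbb T\to[0,K]$ with $|G-G\circ\iota|\le\beta$ on $T^*_YX$. With $\Omega_5=\Omega\cap\{|x|\le5\}$, define
$$\Phi(\nu,\beta,K)=\inf_{G\in\mathcal G(\beta,K)}\int_{\Omega_5}(\nu-\mathsf H_pG)_+=\max_f\inf_{G\in\mathcal G(\beta,K)}\int f\,(\nu-\mathsf H_pG).\tag{3.1}$$
Here $f$ ranges over the weak-$*$ compact convex set of functions $0\le f\le1_{\Omega_5}$. The second equality is the minimax theorem.

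**Lemma 3.1.** *The function $\Phi(\nu,\beta,K)$ is convex and homogeneous of degree one, and $\Phi(\nu,\alpha,K)\downarrow\Phi_I(\nu)$ as $K\to\infty$. The maximum in (1.1) is attained, and $\Phi_I(\nu)$ is continuous in the endpoints of $I$.*

*Proof.* Convexity and homogeneity follow from the first formula in (3.1). By the minimax theorem, the limit as $K\to\infty$ is
$$\max_f\Big(\nu\int f-\sup_G\int f\,\mathsf H_pG\Big),$$
where $G$ is bounded and Lipschitz and $|G-G\circ\iota|\le\alpha$. The supremum is finite exactly when $\int f\,\mathsf H_pG$ is a bounded functional of $(G-G\circ\iota)|_{T_Y^*X}$ in the uniform norm. This means that $f$ is balanced, and the supremum is then $\alpha\mathcal R(f)$.

Balanced functions vanish for $|x|>1$, since from there a ray escapes in one time direction. So the restriction to $\Omega_5$ loses nothing. Finally, multiplying a balanced $f$ by a Lipschitz function of $p$ with values in $[0,1]$ keeps it balanced and does not increase $\mathcal R$. This gives the continuity. ∎

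The rest of this section proves the following.

**Proposition 3.2.** *For $K\ge\alpha+1$,*
$$\limsup_{t\to0}\limsup_{h\to0}\,(2\pi h)^n\,\mathcal U_{K,t}\le\Phi(\nu,\alpha,K).$$
*If (N) holds and $I\subset\mathcal I$, then also*
$$\liminf_{t\to0}\liminf_{h\to0}\,(2\pi h)^n\,\mathcal U_{K,t}\ge\Phi(\nu,\alpha,K).$$

### 3.2. Propagation for a short time

Use normal coordinates $(x^1,x')$ near $Y$, and let $C_0>\sup|\mathsf H_p\xi^1|$ on $\Omega$ there. For small $t$, define three disjoint open subsets of $p^{-1}(\operatorname{int}I)$.

- $\mathcal O_0$ consists of the points whose trajectory meets $\{|x|>5\}$ during $[0,t]$.
- $\mathcal O_1$ consists of the points whose trajectory stays in $\{|x|<5\}\setminus Y$ during $[0,t]$.
- $\mathcal O_2$ consists of the points $\varphi_{-s}(\rho)$ with $0<s<t$, $\rho\in T_Y^*X$ and $|\xi^1(\rho)|>C_0t$.

A trajectory starting in $\mathcal O_2$ crosses $Y$ exactly once during $[0,t]$, and $|\mathcal O_2|=\mathcal O(t)$. The formula $\jmath\varphi_{-s}(\rho)=\varphi_{-s}(\iota\rho)$ defines a symplectic involution of $\mathcal O_2$ without fixed points. We write $\varphi=\varphi_t$.

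Up to a null set, the remaining points of $\Omega$ satisfy $|x^1|\le Ct^2$ and $|\xi^1|\le Ct$. Their volume is therefore $\mathcal O(t^3)$. This is the only information about glancing that we need.

Choose $a,a_1\in C_c^\infty(\mathcal O_0\cup\mathcal O_1\cup\mathcal O_2;[0,1])$ such that $a=1$ near $\operatorname{supp}a_1$, $a\circ\jmath=a$ on $\mathcal O_2$, and $|\Omega\cap\{a_1\ne1\}|=\mathcal O(t^3)$. We use the Weyl quantization.

**Lemma 3.3.** *We have*
$$U\Pi\operatorname{Op}(a)=\mathsf T(S_0+h^\alpha\mathsf JS_1)+\mathcal O(h^\infty),$$
*where the operators have the following properties.*

- *$\mathsf T$ and $\mathsf J$ are compactly microlocalized Fourier integral operators quantizing $\varphi$ and $\jmath$.*
- *To leading order, $\mathsf T$ is unitary near $\operatorname{supp}a\setminus\mathcal O_0$, and $\mathsf J$ is a unitary involution near $\operatorname{supp}a\cap\mathcal O_2$.*
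- *$S_0$ and $S_1$ are pseudodifferential, with microsupports in $\operatorname{supp}a\setminus\mathcal O_0$ and $\operatorname{supp}a\cap\mathcal O_2$ respectively.*
- *Their principal symbols are $\sigma_0=a1_{\mathcal O_1\cup\mathcal O_2}$ and $\sigma_1=ra1_{\mathcal O_2}$, with $r$ smooth and nowhere zero on $\mathcal O_2$.*

The proof is a WKB construction, given in Appendix A.

The operator $\Pi\operatorname{Op}(a_1)\Pi$ has spectrum in $[-o(1),1+o(1)]$ and trace at least $d-Ct^3h^{-n}$. Its spectral projector $\Pi'$ for $[\frac12,\infty)$ thus has corank $\mathcal O(t^3h^{-n})$ in $\mathcal H$. Also $(1-\operatorname{Op}(a))\Pi'=\mathcal O(h^\infty)$. So $U\Pi$ and $U\Pi\operatorname{Op}(a)$ differ by $\mathcal O(h^\infty)$ plus a bounded operator of rank $\mathcal O(t^3h^{-n})$.

We now free the strength of the reflection. For $w,b\in\mathbb C$ put
$$A(w,b)=1-w\mathsf T(S_0+b\,\mathsf JS_1),\qquad v_h(b)=\frac{(2\pi h)^n}{tL}\operatorname*{mean}_{|w|=h^{-\nu t}}\mathcal D_K(A(w,b)).$$
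Here and below, operators are compressed to the Fourier modes $|hD|\le C$, with error $\mathcal O(h^\infty)$. They become matrices of a size $d'=\mathcal O(h^{-n})$. By (a) and (b),
$$\limsup_{h\to0}\big|(2\pi h)^n\mathcal U_{K,t}-v_h(h^\alpha)\big|\le C_Kt^2.\tag{3.2}$$

We will use the identity
$$\sum_j\log\max(s_j(A),|\eta|)=\max_k\log\big(|\eta|^{d'-k}\|\wedge^kA\|\big).\tag{3.3}$$
It shows that the left side is plurisubharmonic in $(A,\eta)$.

### 3.3. The upper bound

**Lemma 3.4.** *For $\beta>0$,*
$$\limsup_{t\to0}\limsup_{h\to0}\sup_{|b|=h^\beta}v_h(b)\le\Phi(\nu,\beta,K).$$

*Proof.* Fix $G\in\mathcal G(\beta,K)$. Choose $G_t\in C_c^\infty(T^*\mathbb T;[0,K])$ within $t^2$ of $G$ on $\Omega$. Let $\mathsf E=e^{-L\operatorname{Op}(G_t)}$ and $A_G=\mathsf EA\mathsf E^{-1}$. We have
$$\|\wedge^k\mathsf E\|\,\|\wedge^k\mathsf E^{-1}\|\le(\|\mathsf E\|\,\|\mathsf E^{-1}\|)^{d'-k}\le(Ch^{-K})^{d'-k}.$$
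So (3.3) gives $\mathcal D_K(A)\le Cd'+\max_k\log\|\wedge^kA_G\|$.

We use Egorov's theorem and the calculus of logarithmic weights ([SZ], [Zw3, Chapters 8 and 11]). The transmitted and reflected terms of $A_G$ have microlocal sizes $h^{-q_0}$ and $h^{-q_1}$, where
$$q_0=\nu t+G_t-G_t\circ\varphi,\qquad q_1=\nu t-\beta+G_t-G_t\circ\varphi\circ\jmath .$$
On $\mathcal O_2$ both are at most $C_Gt$, since $|G-G\circ\iota|\le\beta$. On $\mathcal O_1$,
$$q_0\le2t^2+\int_0^t(\nu-\mathsf H_pG)_+\circ\varphi_s\,ds.$$
So there is $q\in C_c^\infty$, $q\ge0$, which exceeds $q_j$ on the microsupport of $S_j$ and satisfies
$$\int q\le t\int_{\Omega_5}(\nu-\mathsf H_pG)_++C_Gt^2 .$$
Then $A_Ge^{-L\operatorname{Op}(q)}$ is bounded uniformly in $h$. Hence $\log\|\wedge^kA_G\|\le Cd'+L\operatorname{tr}\operatorname{Op}(q)$ for every $k$. Let $h\to0$, then $t\to0$, and take the infimum over $G$. ∎

With (3.2), this proves the first half of Proposition 3.2.

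### 3.4. The lower bound on average

**Lemma 3.5.** *Assume (N), and let $0<\beta\le K$. Then*
$$\liminf_{h\to0}\operatorname*{mean}_{|b|=h^\beta}v_h(b)\ge\Phi(\nu,\beta,K)-Ct,$$
*with $C$ independent of $t$.*

*Proof.* **Step 1: replacing $L$ by a constant.** For $s\ge0$ put $\eta=e^{-Ks}$ and
$$\Theta_h(s)=(2\pi h)^n\operatorname*{mean}_{|w|=e^{\nu ts},\ |b|=e^{-\beta s}}\ \sum_j\log\max\big(s_j(A(w,b)),\eta\big).$$
We must bound $\Theta_h(L)/(tL)$ from below. Means of a plurisubharmonic function over tori are convex in the logarithms of the radii, so $\Theta_h$ is convex. Also $0\le\Theta_h(0)\le C_t$. Hence $\Theta_h(L)/L\ge(\Theta_h(s)-C_t)/s$ for $0<s\le L$. It suffices to prove that for each large fixed $s$,
$$\liminf_{h\to0}\Theta_h(s)\ge s\big(t\,\Phi(\nu,\beta,K)-Ct^2\big)-C_t,\tag{3.4}$$
with $C_t$ independent of $s$.

**Step 2: the classical limit.** Extend $\varphi$ arbitrarily to a measure-preserving bijection of $\Omega$, modulo null sets, and extend $\jmath$ by the identity. This defines an action of the free product $\Gamma=\mathbb Z*\mathbb Z_2$.

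The crossed product $L^\infty(\Omega)\rtimes\Gamma$ is generated by functions $c$ and unitaries $u_\sigma$, $\sigma\in\Gamma$, with $u_\sigma^*c\,u_\sigma=c\circ\sigma$. It has the trace $\tau(\sum c_\sigma u_\sigma)=\int_\Omega c_{1}$, where $1$ is the identity of $\Gamma$. Put
$$\mathbf A=1-w\,u_\varphi\Sigma,\qquad\Sigma=\sigma_0+b\,u_\jmath\sigma_1.$$
We claim that for fixed $b$ and $|w|$, and every continuous $F$ with $F(1)=0$,
$$(2\pi h)^n\operatorname*{mean}_{\arg w}\operatorname{tr}F(A^*A)\longrightarrow\tau F(\mathbf A^*\mathbf A).\tag{3.5}$$

By uniform approximation we may take $F$ to be a polynomial. Expand both sides into words. Each word determines an element $\sigma\in\Gamma$. The mean over $\arg w$ removes the words whose total degree in $\varphi$ is not zero.

If $\sigma=1$, Egorov's theorem shows that the word is pseudodifferential to leading order. Its principal symbol is the corresponding word in the crossed product, so the normalized trace converges to $\tau$ of that word.

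If $\sigma\neq1$ has degree zero, the word is a Fourier integral operator whose map follows trajectories and reflections. The cyclic reduction of $\sigma$ is either $\jmath$, which has no fixed point in $\mathcal O_2$, or $\jmath\varphi^{m_k}\cdots\jmath\varphi^{m_1}$ with all $m_j\ne0$ and $\sum m_j=0$. A fixed point of the latter gives a closed chain of total time zero. By (N), the fixed points in the microsupport form a null set.

A neighborhood of this set of volume $\epsilon$ contributes $\mathcal O(\epsilon h^{-n})$ to the trace. The rest splits into pieces disjoint from their images, and contributes $\mathcal O(h^\infty)$. So the normalized trace tends to zero, which proves (3.5).

Now take $F(x)=\frac12\log\max(x,\eta^2)\ge\frac12\log(x+\eta^2)-1$. It remains to bound $\frac12\tau\log(\eta^2+\mathbf A^*\mathbf A)$ from below.

**Step 3: selecting trajectories.** Let $f$ be a maximizer in (3.1). Put
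$$\delta=f-f\circ\varphi,\qquad f_0=\min(f,f\circ\varphi).$$
We turn $f$ into an indicator function by adding a variable. On $\Omega\times\mathbb R/\mathbb Z$, let $e$ and $e'$ be the indicator functions of the sets whose fibers are the arcs
$$[-f_0,\delta_+)\qquad\text{and}\qquad[-f_0,\delta_-),$$
where $\delta_\pm=\max(\pm\delta,0)$. These arcs have lengths $f$ and $f\circ\varphi$. We can therefore lift $\varphi$, by a measurable family of rotations of the fibers, so that $e\circ\varphi=e'$. Lift $\jmath$ trivially.

Since $\Gamma$ is a free product, this is again an action. The old crossed product embeds in the new one with the same trace. For the same reason, if $c$ is a unimodular function, replacing $u_\varphi$ by $cu_\varphi$ does not change the trace of any word. Indeed, in a word representing $1$ the letters cancel in nested pairs, and the factors $c$ cancel with them.

For $\zeta\in\mathbb C$ set
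$$\mathbf A_\zeta=(1-e+\zeta e)-w\big(e+\zeta(1-e)\big)u_\varphi\Sigma,\qquad \omega(\zeta)=\tfrac12\tau\log(\eta^2+\mathbf A_\zeta^*\mathbf A_\zeta).$$
For $|\zeta|=1$, the operator $\mathbf A_\zeta$ is a unitary times $1-w\,cu_\varphi\Sigma$ with $c$ unimodular. Hence $\omega(\zeta)=\omega(1)$ on the unit circle.

The function $\omega$ is subharmonic. In fact, with $\mathbf N=(\eta^2+\mathbf A_\zeta^*\mathbf A_\zeta)^{-1}$ and $\dot{\mathbf A}=\partial_\zeta\mathbf A_\zeta$,
$$2\partial_\zeta\partial_{\bar\zeta}\omega=\tau\big(\mathbf N\dot{\mathbf A}^*(1-\mathbf A_\zeta\mathbf N\mathbf A_\zeta^*)\dot{\mathbf A}\big)\ge0 .$$
Therefore
$$\tfrac12\tau\log(\eta^2+\mathbf A^*\mathbf A)=\omega(1)\ge\omega(0)=\tfrac12\tau\log\big(\eta^2+1-e+|w|^2\Sigma^*e'\Sigma\big).\tag{3.6}$$

**Step 4: the value at $\zeta=0$.** The last operator in (3.6) no longer contains $u_\varphi$. It is a scalar function off $\mathcal O_2$, and a $2\times2$ matrix over each pair $\{\rho,\jmath\rho\}\subset\mathcal O_2$. So $\omega(0)$ is the integral of $\frac12\log\det$ of these matrices. We bound the integral over each fiber from below, omitting constants independent of $s$.

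Where $a\neq1$, the integrand is at least $-Ks$ per dimension. This contributes $-CKt^3s$. Suppose from now on that $a=1$.

On $\mathcal O_1$ we have $\Sigma=1$, and the fiber integral is at least $s(\nu t\,f\circ\varphi-K\delta_+)$.

On $\mathcal O_0$ we have $\Sigma=0$. By convexity of the ball, $f$ or $f\circ\varphi$ vanishes. The fiber integral is at least $-sKf=-sK\delta_+$.

On a pair in $\mathcal O_2$ we use the Cauchy–Binet formula. The determinant is at least the squared modulus of any $2\times2$ minor formed from the following rows:

- the rows of $\eta\cdot1$;
- the rows of $1$ at the points where $e=0$;
- the rows of $w\Sigma$ at the points where $e'=1$.

Here $|w|\ge1$, the diagonal entries of $\Sigma$ are $1$, and the off-diagonal entries have size comparable to $e^{-\beta s}$.

Call a point a *loss* if $(e,e')=(1,0)$, and a *gain* if $(e,e')=(0,1)$. A point that is not a loss has a row available with diagonal entry of modulus at least $1$. A loss can always use the row of $\eta\cdot1$, at cost $Ks$. If its partner is a gain, we use instead the partner's rows of $1$ and of $w\Sigma$, at cost $\beta s$.

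Losses and gains occupy arcs starting at $0$, so they overlap as much as possible. Write $\delta'=\delta\circ\jmath$. The cost of the pair, divided by $s$, is therefore at most
$$K(\delta_++\delta'_+)\quad\text{if }\delta\delta'\ge0,\qquad \beta\min(|\delta|,|\delta'|)+K(\delta+\delta')_+\quad\text{if }\delta\delta'<0.$$
In each case this equals $y\delta+y'\delta'$ for some $y,y'\in[0,K]$ with $|y-y'|\le\beta$.

Adding the contributions and using $|\Omega_5\setminus\varphi(\mathcal O_1)|=\mathcal O(t)$, we obtain
$$\omega(0)\ge s\Big(\nu t\int f-\sup_{G_0}\int G_0\,\delta-Ct^2\Big)-C_t .\tag{3.7}$$
The supremum is over functions $G_0:\mathcal O_0\cup\mathcal O_1\cup\mathcal O_2\to[0,K]$ with $|G_0-G_0\circ\jmath|\le\beta$ on $\mathcal O_2$. These constraints are convex, so we may take $G_0$ smooth and compactly supported.

Given such a $G_0$, let $G=t^{-1}\int_0^tG_0\circ\varphi_{-t'}\,dt'$. Since $\varphi_{-t'}\iota=\jmath\varphi_{-t'}$ at the relevant points of $T_Y^*X$, we have $G\in\mathcal G(\beta,K)$. Also $t\,\mathsf H_pG=G_0-G_0\circ\varphi^{-1}$. By the choice of $f$,
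$$\int G_0\,\delta=t\int f\,\mathsf H_pG\le t\Big(\nu\int f-\Phi(\nu,\beta,K)\Big).$$
With (3.5)–(3.7), this proves (3.4). ∎

### 3.5. Removing the average

*Proof of the lower bound in Proposition 3.2.* The function $\Phi$ is convex and homogeneous. It is therefore differentiable at $(\nu,\alpha,K)$, in all three variables, for almost every $(\nu,K)$. The quantity $\mathcal U_{K,t}$ increases with $\nu$ and decreases with $K$. So it suffices to treat points of differentiability.

Fix small $\epsilon,\epsilon'>0$, and write $\Phi_0=\Phi(\nu,\alpha,K)$ and $\Phi_\pm=\Phi(\nu,\alpha\pm\epsilon,K)$. Take $t$ small and then $h$ small. On the annulus $h^{\alpha+\epsilon}\le|b|\le h^{\alpha-\epsilon}$, let $\ell$ be the affine function of $\log|b|$ with boundary values $\Phi_\pm+\epsilon'$. By convexity, $\ell(h^\alpha)\ge\Phi_0$.

By Lemma 3.4, the subharmonic function $v_h-\ell$ is nonpositive. By Lemma 3.5, its mean on $|b|=h^\alpha$ is at least $-\epsilon\vartheta$, where
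$$\vartheta=\epsilon^{-1}\big(\tfrac12(\Phi_++\Phi_-)-\Phi_0+2\epsilon'\big).$$

Let $-c$ be the maximum of $v_h-\ell$ on the disc $|b-h^\alpha|\le h^{\alpha+K+\nu}$. Put $K_1=K+\nu+1$ and
$$u(b)=\log\frac{|b|^{1/2}h^{\alpha/2}}{|b-h^\alpha|}+\frac{\epsilon L}2-1.$$
This function is harmonic on the annulus minus $\{h^\alpha\}$. It is negative on the boundary of the annulus, and at most $K_1L$ on the boundary of the disc. The maximum principle gives
$$v_h-\ell\le-c\min\big(u/(K_1L),1\big).$$
The mean of $\min(u,K_1L)$ on $|b|=h^\alpha$ is $\epsilon L/2+\mathcal O(1)$. It follows that $c\le3K_1\vartheta$.

By (a), $v_h$ varies by $o(1)$ on the disc. Hence
$$v_h(h^\alpha)\ge\Phi_0-3K_1\vartheta-o(1).$$
By differentiability, $\vartheta\to0$ as $\epsilon'\to0$ and then $\epsilon\to0$. Now use (3.2). ∎

Proposition 3.2 and Lemmas 2.4 and 3.1 give
$$\lim_{K\to\infty}\limsup_{h\to0}\,(2\pi h)^n\mathcal C_K^\flat[1]\le\Phi_I(\nu).\tag{3.8}$$
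Under (N) they also give, for every large $K$,
$$\liminf_{h\to0}\,(2\pi h)^n\mathcal C_K^\flat[1]\ge\Phi_I(\nu).\tag{3.9}$$

*Proof of Theorem 1.* Carry out the constructions above for a slightly larger interval $I'$, and take $\phi=1$ on $I$. By Lemma 2.2,
$$\widetilde N_I(\nu)\le\mathcal C_K[\phi]\le\mathcal C^\flat_{K-C}[1]+o(h^{-n}).$$
Apply (3.8) and let $I'$ shrink to $I$. ∎

This bound holds uniformly for $P+h^2W$ with $W$ as in (1.2), since such $W$ satisfy (2.1).

## 4. Existence of resonances

By (3.9), either there are as many resonances as predicted, or $M_Z$ has extremely small singular values. We now show that the second alternative is unlikely.

### 4.1. Small singular values

Fix $z=z_E$ with $E\in J$. Let $\mathcal P$ be the real space of functions $Z'=\chi_1\sum_{|\mathbf k|\le h^{-k_0}}c_{\mathbf k}e_{\mathbf k}$. We identify $Z'$ with its coefficients and put $|Z'|=\sum|c_{\mathbf k}|$. The constant $k_0\geq1$ is chosen in the next proof.

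**Lemma 4.1.** *There is $C$ with the following property. Suppose $\|Z\|_\infty\le h^C$, $\eta\le h$, and $M_Z$ has at most $m$ singular values in $[0,\eta]$. Then there is $Z_*\in\mathcal P$ with $|Z_*|\le h\eta$ such that, for every $j\ge0$, the matrix $M_{Z+Z_*}$ has at most $2^{-j}m$ singular values in $[0,\frac12\eta h^{Cj}]$.*

*Proof.* The operator $P_\theta+Z-iQ$ is complex symmetric and $\mathsf B$ is real, so $M_Z$ is a symmetric matrix in a real basis of $\mathcal H$. By Takagi's factorization, its bilinear form is $\operatorname{diag}(s_j)$ in some orthonormal basis. Let $\mathcal H_0$ be the span of the basis vectors with $s_j\le\eta$, and let $m'=\dim\mathcal H_0\le m$.

Put $\mathsf F=(P_\theta+Z-iQ-z)^{-1}\mathsf B$. For $v\in\mathcal H_0$,
$$\tfrac12\|v\|\le\|(M_Z-1)v\|\le C\sup_{\operatorname{supp}\chi}|\mathsf Fv| .$$
Choose $x_1,\dots,x_{m'}\in\operatorname{supp}\chi$ to maximize the modulus of the determinant of the map
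$$\mathsf A:v\mapsto(\mathsf Fv(x_i))_i,\qquad v\in\mathcal H_0.$$
By Cramer's rule, $\sup_{\operatorname{supp}\chi}|\mathsf Fv|\le\sum_i|\mathsf Fv(x_i)|$. So the bilinear form $\sum_i\mathsf Fv(x_i)\,\mathsf Fv'(x_i)$, whose matrix is $\mathsf A^T\mathsf A$, has all singular values at least $c/d$.

Elliptic regularity gives $\|\mathsf Fv\|_{C^1(B)}\le h^{-C}\|v\|$. For $k_0$ large we may therefore replace each point mass by a Fejér kernel. After normalizing, we obtain $Z'\in\mathcal P$ with $|Z'|\le1$ such that the form $\mathsf F^TZ'\mathsf F$ on $\mathcal H_0$ has all singular values at least $h^{C_1}$. Increase $C_1$ so that
$$M_{Z+\epsilon Z'}=M_Z-i\epsilon\,\mathsf F^TZ'\mathsf F+\mathcal O(\epsilon^2h^{-C_1}),\qquad\|\mathsf F^TZ'\mathsf F\|\le h^{-C_1}.$$

Take $\epsilon=\eta h^{4C_1}$. The block of $M_{Z+\epsilon Z'}$ on $\mathcal H_0^\perp$ has inverse of norm at most $2/\eta$. The Schur complement on $\mathcal H_0$ is
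$$\operatorname{diag}(s_j)-i\epsilon\,\mathsf F^TZ'\mathsf F+\mathcal O(\epsilon h^{2C_1}),$$
and the triangular factors in the Schur decomposition are $1+o(1)$.

Suppose more than $m'/2$ of the $s_j$ are at most $\eta h^{6C_1}$. On their span the Schur complement is bounded below by $\frac12\eta h^{5C_1}$. We conclude that either $M_Z$ or $M_{Z+\epsilon Z'}$ has at most $m/2$ singular values in $[0,\eta h^{6C_1}]$.

Repeat with $\eta_j=\eta h^{6C_1j}$ until no singular value remains below the current level. The perturbations made from step $j$ onward change the matrix by less than $\eta_j/2$. Their sum over all steps is the required $Z_*$. ∎

**Lemma 4.2.** *Let $K$ be large, $\|Z\|_\infty\le h^{2K}$, and $\epsilon=h^{20k_0K}$. Let $\mathcal Q\subset\mathcal P$ be a coordinate box centered at $0$ with sides in $[\epsilon,2\epsilon]$. Let $m$ be the number of singular values of $M_Z$ in $[0,h^{K-1}]$, and put $\Lambda=K(m+1)$. Then*
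$$\operatorname*{mean}_{Z'\in\mathcal Q}\exp\big(c\,\mathcal E_K(M_{Z+Z'})/\Lambda\big)\le h^{-C},$$
*with $c,C>0$ independent of $K$.*

*Proof.* Lemma 4.1 with $\eta=\epsilon$ gives $Z_*\in\mathcal Q$ with $\mathcal E_K(M_{Z+Z_*})\le C\Lambda L$. For $Z_1\in\partial\mathcal Q$ and complex $|s|\le1/h$, put
$$M(s)=M_{Z+Z_*+s(Z_1-Z_*)},\qquad \mathfrak d(s)=e^{-\mathcal D_K(M_Z)}\det M(s).$$
By (a), $\log|\mathfrak d(s)|=-\mathcal E_K(M(s))+\mathcal O(1)$. So $\mathfrak d$ is bounded and $\log|\mathfrak d(0)|\ge-C\Lambda L$.

Jensen's formula on the disc of radius $1/h$ shows that $\mathfrak d$ has at most $C\Lambda$ zeros $\zeta_i$ in $|s|\le4$. Dividing by their Blaschke product and applying Harnack's inequality gives
$$\log|\mathfrak d(s)|\ge\sum_i\log|s-\zeta_i|-C\Lambda L,\qquad|s|\le1.$$
By Hölder's inequality, $\int_0^1|\mathfrak d(s)|^{-c/\Lambda}\,ds\le h^{-C}$ for small $c$.

In polar coordinates about $Z_*$, the uniform measure on $\mathcal Q$ is an average over $Z_1$ of the measures $Ns^{N-1}ds$ on $[0,1]$, where $N=\dim\mathcal P\le h^{-C}$. The lemma follows. ∎

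### 4.2. Proof of Theorem 2

We first choose $\kappa_0$. Lemma 2.2, (3.8) and (3.9) hold for each fixed $K$, uniformly in $W_0$ and $Z$. They therefore persist when $K=K(h)\to\infty$ sufficiently slowly. For such $K$, and $\|Z\|_\infty\le h^{3K/2}$, we obtain
$$\mathcal C_K[\phi]\ge(2\pi h)^{-n}\Phi_I(\nu)-\mathcal C^\flat_{K+C}[1-\phi]-o(h^{-n}),\tag{4.1}$$
$$\mathcal C_{K/2}[\phi]-\mathcal C_K[\phi]\le\mathcal C^\flat_{K/2-C}[1]-\mathcal C^\flat_{K+C}[1]+o(h^{-n})=o(h^{-n}).\tag{4.2}$$
By a diagonal argument, one rate of growth serves for all rational $I\subset\mathcal I$ and $\nu$, and for a sequence of functions $\phi$ exhausting each $I$. We take $K=\kappa(1/h)/10$, and choose $\kappa_0$ to enforce this rate.

Let $W_0$ be the part of (1.2) with $|\mathbf k|\le h^{-1/4}$. It satisfies (2.1) with constants independent of $\kappa$, so the choice of $\kappa_0$ is not circular. The condition $\kappa(r^2)\le\kappa(r)+1$ has two consequences for small $h$:

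- $\|W-W_0\|_\infty\le h^{2K}$;
- for $|\mathbf k|\le h^{-k_0}$, the $\mathbf k$th coefficient of $h^2W$ ranges over an interval of length at least $\epsilon=h^{20k_0K}$.

Divide each of these intervals into equal cells with length in $[\epsilon,2\epsilon]$. Condition on the cells containing these coefficients, and on all the other coefficients. Let $W^c$ correspond to the centers of the cells. Then
$$h^2W=h^2W_0^c+Z+Z',$$
where $\|Z\|_\infty\le h^{2K}$ and $Z'$ is uniform in a box $\mathcal Q$ as in Lemma 4.2.

Each singular value of $M_Z(z_E)$ in $[0,h^{K-1}]$ contributes at least $(K/2-1)L$ to $\mathcal E_{K/2}-\mathcal E_K$. So (4.2) gives
$$\int\phi(E)\Lambda(E)\,dE=o(h^{1-n}),$$
uniformly in the conditioning. Apply Lemma 4.2 and Jensen's inequality for the probability measure proportional to $\phi\Lambda\,dE$. This gives
$$\mathbb E\exp\left(c\,\frac{\int\phi\,\mathcal E_K(M_{Z+Z'}(z_E))\,dE}{\int\phi\,\Lambda\,dE}\right)\le h^{-C}.$$
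By Markov's inequality, for every $\varepsilon>0$ the integral term in $\mathcal C_K[\phi]$ is less than $\varepsilon h^{-n}$ with probability $1-\mathcal O(h^\infty)$.

By (4.1) and Lemma 2.3, for every $\varepsilon>0$ we therefore have
$$(2\pi h)^n\widetilde N_I(\nu)\ge\Phi_I(\nu)-\varepsilon\tag{4.3}$$
with probability $1-\mathcal O(h^\infty)$. Monotonicity and continuity extend this from rational to all $I\subset\mathcal I$ and $\nu$. Theorem 1 supplies the opposite inequality.

Finally, for $0<\nu'<\nu<\nu''$,
$$\frac{\widetilde N_I(\nu)-\widetilde N_I(\nu')}{\nu-\nu'}\le N_I(\nu)\le\frac{\widetilde N_I(\nu'')-\widetilde N_I(\nu)}{\nu''-\nu}.\tag{4.4}$$
Taking $\nu'$ and $\nu''$ close to a point of differentiability $\nu$ proves the theorem. ∎

### 4.3. Generic potentials and high energies

*Proof of Theorem 3.* Enumerate the rational pairs $(I,\nu)$. Let $\mathcal V_j\subset\mathcal V$ consist of the potentials for which there is $h<1/j$ such that, for the first $j$ pairs,
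$$(2\pi h)^n\sum_{\operatorname{Re}z\in\operatorname{int}I}(\nu-\nu(z))_+>\Phi_I(\nu)-1/j .$$
For fixed $h$, the left side is lower semicontinuous in the potential. The right side is upper semicontinuous, since by (3.1) and Lemma 3.1 it is an infimum of continuous functions. Thus $\mathcal V_j$ is open.

Potentials that are compactly supported in $B$ and satisfy (N) are dense, by Proposition 1.1. Let $V$ be one of them. Apply (4.3) to slightly smaller intervals and use the upper semicontinuity of $\Phi_I$. For each small $h$ this gives a $W$ with $V+h^2W\in\mathcal V_j$. These potentials converge to $V$, so $\mathcal V_j$ is dense.

For a potential in $\bigcap_j\mathcal V_j$, Theorem 1 gives a sequence along which $(2\pi h)^n\widetilde N_I(\nu)\to\Phi_I(\nu)$ for all rational pairs, and hence for all pairs. Now use (4.4). ∎

*Proof of Theorem 4.* We apply the proof of Theorem 2 to $h^2(\Delta_g+V+W)$, whose resonances are $z=h^2\lambda^2$. On the shell $|\xi|_g=s$, the field $\mathsf H_p$ is $2s$ times the unit speed field. Decomposing into thin shells, and averaging $f$ across each one, gives
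$$\Phi_I(\nu)=\int_{s^2\in I}2s\,\Psi(\nu/2s)\,s^{n-1}ds,\qquad \Phi_I'(\nu)=\int_{s^2\in I}\Psi'(\nu/2s)\,s^{n-1}ds,$$
with $s>0$.

Fix a rational $\epsilon>0$, and take $I=[1,(1+\epsilon)^2]$ and $h_j=(1+\epsilon)^{-j}$. By the Borel–Cantelli lemma, almost surely $(2\pi h_j)^nN_{I'}(\nu')\to\Phi_{I'}'(\nu')$ for all rational $I'$ and $\nu'$.

Suppose $1\le h\operatorname{Re}\lambda\le1+\epsilon$ and $\operatorname{Im}\lambda=\mathcal O(L)$. Then
$$\operatorname{Re}z=(h\operatorname{Re}\lambda)^2+o(1),\qquad \nu(z)=(2+\mathcal O(\epsilon)+o(1))\frac{|\operatorname{Im}\lambda|}{\log\operatorname{Re}\lambda}.$$
If $\Psi$ is differentiable at $\nu$, the number of $\lambda$ to be counted in the $j$th block is therefore
$$(2\pi)^{-n}\big(\Psi'(\nu)+o_{\epsilon\to0}(1)+o_{j\to\infty}(1)\big)\int_{1/h_j}^{1/h_{j+1}}s^{n-1}ds .$$
Sum over $j$ and let $\epsilon\to0$. ∎

## Appendix A. Proof of Lemma 3.3

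We construct $e^{-is(P^\flat-i\gamma)/h}\operatorname{Op}(a)$ for $0\le s\le t$. On $\mathcal O_1\cup\mathcal O_2$ it equals $e^{-isP^\flat/h}\operatorname{Op}(a)$ modulo $\mathcal O(h^\infty)$, as the construction shows. On $\mathcal O_0$ its wavefront set lies in $p^{-1}(\operatorname{int}I)$, away from $Y$. In both cases it stays in $\mathcal H$ modulo $\mathcal O(h^\infty)$. By Duhamel's formula, it agrees with $e^{-isH/h}\Pi\operatorname{Op}(a)$ to the same accuracy.

The part of $a$ in $\mathcal O_0$ contributes $\mathcal O(h^\infty)$ at time $t$. This follows from the ellipticity of $hD_s+P^\flat-i\gamma$ where $\gamma>0$, and forward propagation. The part in $\mathcal O_1$ is described by the usual parametrix for a smooth potential.

For $\mathcal O_2$, let $P_\pm$ be the operators obtained by extending $V$ smoothly from $\pm x^1>0$. Near the relevant points, $hD_s+P_\pm$ has two simple real characteristic roots $\xi^1=\pm\varsigma$, with $\varsigma>0$. Its microlocal solutions are sums of solutions of
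$$hD_{x^1}u=\Lambda_\pm^\uparrow u\qquad\text{and}\qquad hD_{x^1}u=\Lambda_\pm^\downarrow u .$$
Here the $\Lambda$ are pseudodifferential in $(s,x')$, with principal symbols $\lambda_0=\varsigma$ and $\lambda_0=-\varsigma$ respectively.

The full symbols $\sum h^j\lambda_j$ solve a Riccati equation, as in [GW1, §3.1]. The recursion has the form $\lambda_j=\frac i{2\lambda_0}\partial_{x^1}\lambda_{j-1}+\cdots$, where the omitted terms contain at most $j-1$ normal derivatives of $V$. So the only term of $\lambda_j$ with $j$ normal derivatives of $V$ is $-i^j(2\lambda_0)^{-j-1}\partial_{x^1}^jV$.

At $x^1=0$, the operator $\Lambda_+^\uparrow-\Lambda_-^\uparrow$ is therefore $h^\alpha$ times an operator with principal symbol
$$-i^\alpha(2\varsigma)^{-\alpha-1}[\partial_{x^1}^\alpha V],$$
where the bracket denotes the jump. The term $h^2W_0$ has no jump and affects only the lower order terms. For the potential $h^2V$ of Theorem 4, the same computation gives the factor $h^{k+2}=h^\alpha$, with $k$ in place of $\alpha$ in the symbol.

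Let a wave arriving from $x^1<0$ have trace $v$ on $\mathbb R\times Y$. Give the reflected and transmitted waves the traces $v'$ and $v+v'$. The normal derivatives match when
$$(\Lambda_-^\downarrow-\Lambda_+^\uparrow)v'=(\Lambda_+^\uparrow-\Lambda_-^\uparrow)v .$$
The operator on the left is elliptic. So $v'$ is $h^\alpha$ times an elliptic operator applied to $v$. Waves arriving from $x^1>0$ are treated in the same way. The remaining mismatch of Cauchy data is $\mathcal O(h^\infty)$, and is removed by a correction of that size.

Let $\mathsf I$ map initial data in $\mathcal O_2$ to the pair of incoming traces. Let $\mathsf O$ map the pair of outgoing traces to the solution at time $t$. We index both pairs by the sign of $\xi^1$, and multiply traces by $(2\varsigma)^{1/2}$. Then $\mathsf I$ and $\mathsf O$ are Fourier integral operators, unitary to leading order by conservation of flux. We have shown that the propagator is
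$$\mathsf O(\Sigma_0+h^\alpha\mathsf X\Sigma_1)\mathsf I .$$
Here $\mathsf X$ exchanges the two components, the $\Sigma_j$ are diagonal and pseudodifferential, $\Sigma_0=1+\mathcal O(h^\alpha)$, and $\Sigma_1$ is elliptic. Take
$$\mathsf T=\mathsf O\mathsf I,\qquad \mathsf J=\mathsf I^{-1}\mathsf X\mathsf I,\qquad S_j=\mathsf I^{-1}\Sigma_j\mathsf I\operatorname{Op}(a),$$
with microlocal inverses. ∎

## Appendix B. Proof of Proposition 1.1

In the convex case all the times in a chain have the same sign. This proves (1).

For (2) and (3) we use perturbations $\sum s_j\phi_j$, where the $s_j$ are independent and uniform in $[-1,1]$. The functions $\phi_j$ are small enough for the sum to be small in $C^\infty$, and span a dense subspace of the admissible perturbations. By Fubini's theorem, if $F(s,\rho)$ is smooth in each $s_j$, then
$$\partial_{s_j}F=0\ \text{ for all $j$, almost everywhere on }\{F=0\}.\tag{B.1}$$

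For (2), perturb $V$ in $B''\setminus Y$, where $B''$ is an open ball with $B'\subset B''\Subset B$. Form the graph whose vertices are the transversal pairs $\{\rho,\iota\rho\}$, and whose edges are the trajectory arcs between consecutive crossings of $Y$. Paths in this graph define countably many local diffeomorphisms, which at fixed energy are symplectic maps of $T^*Y$.

Time reversal is antisymplectic, and smooth maps that agree on a set have the same differential almost everywhere on it. So only a null set of vertices is connected to a vertex joined to its own time reversal. Discard this set.

A closed chain contains a simple cycle of the graph, and now no edge of that cycle is the reversal of an edge of the cycle. Two trajectories of the same energy whose projections are tangent at a point coincide up to reversal. So the cycle passes exactly once over some point of $B''\setminus Y$.

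Take a potential supported near that point, vanishing on the cycle and with gradient transversal to it. To first order it gives the trajectory a transversal kick, and so displaces the endpoint of the cycle. By (B.1), for almost every $s$ the vertices on simple cycles form a null set. Hence so do the points that begin a closed chain.

For (3), deform $Y$ in the normal direction. A closed chain contains a subchain whose base points $y_0,\dots,y_{m-1}$ are distinct and satisfy $y_m=y_0$. Since trajectories are straight lines, $m\ge2$. Tilt $Y$ at $y_{m-1}$ without moving that point or the other $y_j$, $j<m$. This rotates the last segment and moves $y_m$ to first order. Now apply (B.1) to $F=y_m-y_0$. ∎
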